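\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
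\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Affine Hecke algebras and generalised quiver Hecke algebras\\ for all root data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the completions and the cyclotomic quotients of an affine Hecke algebra with those of a graded algebra of quiver Hecke type. The root datum and the parameters are arbitrary, and the characteristic of the field is only required to be pretty good. This extends theorems of Brundan--Kleshchev and Rouquier in type $A$, and of Poulain d'Andecy--Walker in types $B$ and $D$. We then prove that the condition on the characteristic is optimal for every root datum. In type $B$ we settle the case of characteristic $2$, where we find a cyclotomic quotient with no non-trivial grading.
\end{abstract}

\section{Introduction}

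Quiver Hecke algebras are graded algebras, defined by Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} for the categorification of quantum groups. By the work of Brundan--Kleshchev \cite{BK} and Rouquier \cite{Rou}, those attached to quivers of type $A$ have the same cyclotomic quotients as the affine Hecke algebras of $GL_n$. This holds over every field, and it reveals a grading which is invisible in the Hecke presentation.

Poulain d'Andecy and Walker \cite{PW1} proved the corresponding theorem in type $B$, using a generalisation of the algebras of Varagnolo--Vasserot \cite{VV}. They assume that the characteristic is not $2$ and that the two parameters satisfy $p^2,q^2\neq1$. They also suggest that other affine Hecke algebras should behave in the same way. The case $p^2=1$ and type $D$ are treated in \cite{PW2}. Appel and Prze\'zdziecki \cite{AP} treat three parameters in characteristic $0$.

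For general root systems, Denomme \cite{De} obtained gradings for \emph{degenerate} affine Hecke algebras. For the non-degenerate ones, the presentations of Denomme and of Kong--Li \cite{KoL} are not graded. Over $\mathbb{C}$ one reaches a graded algebra by means of the exponential, as in Lusztig's reduction \cite{Lu}; see Liu \cite{Liu} and the recent paper of Li \cite{Li}. The graded algebras which occur there are closely related to those of Sauter \cite{Sa}. To our knowledge, no graded isomorphism was known for the exceptional types in positive characteristic, and it was not known whether any restriction on the characteristic is necessary. This paper answers both questions.

\paragraph{Statement of the main results.}
Let $K$ be a field of characteristic $\ell\geq0$ and let $(L,R,L^\vee,R^\vee)$ be a reduced root datum with Weyl group $W$. Let $H$ be its affine Hecke algebra over $K$. The parameters are arbitrary elements of $K^\times$: they may be unequal, and they may be equal to $1$. The algebra $H$ contains the group algebra $\cO$ of $L$, with basis $\{X^x\}_{x\in L}$, and $\cO^W$ is central.

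A $W$-orbit $\beta$ in $T:=\Hom(L,K^\times)$ defines a maximal ideal $\fm_\beta$ of $\cO^W$. We write $\hH_\beta$ and $\hO_\beta$ for the $\fm_\beta$-adic completions of $H$ and $\cO$. Given $\omega\in L$ and a finitely supported map $m:K^\times\to\Z_{\geq0}$, the cyclotomic quotient $H_{\omega,m}$ is defined by the relation
\begin{equation}\label{cycH}
\prod_{i\in K^\times}(X^\omega-i)^{m(i)}=0\ .
\end{equation}
It is finite-dimensional when $W\omega$ spans $L\otimes\Q$, and then $\beta$ cuts out a direct summand $e_\beta H_{\omega,m}$. In Section \ref{sec-V} we define a $\Z$-graded algebra $V^\beta$, with a polynomial subalgebra $\cP_\beta$ and graded quotients $V^\beta_{\omega,m}$. A hat on a graded algebra denotes the product of its homogeneous components.

Following Herpel \cite{He}, we call $\ell$ \emph{pretty good} if $\ell=0$, or if $L/\Z R'$ and $L^\vee/\Z R'^\vee$ have no $\ell$-torsion for all subsets $R'\subset R$. Every $\ell$ is pretty good for $GL_n$. For an irreducible semisimple root datum, the excluded primes are:
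\[
A_{n-1}:\ \ell\mid n\,;\qquad B_n,C_n,D_n:\ \ell=2\,;\qquad G_2,F_4,E_6,E_7:\ \ell=2,3\,;\qquad E_8:\ \ell=2,3,5\ .
\]

\begin{theorem}\label{thm-iso}
Assume that $\ell$ is pretty good. For all parameters and every orbit $\beta$, there is an isomorphism $\hH_\beta\cong\hV^\beta$ which identifies $\hO_\beta$ with $\hP_\beta$. If $\omega$ is a root and $W\omega$ spans $L\otimes\Q$, it induces for every $m$ an isomorphism
\[e_\beta H_{\omega,m}\cong V^\beta_{\omega,m}\ .\]
\end{theorem}

One may hope to reach the remaining primes by changing the graded algebra. We show that this is impossible. A \emph{grading} of $\hH_\beta$ is an isomorphism $\hH_\beta\cong\prod_dA_d$, where $\bigoplus_{d\in\Z}A_d$ is a graded algebra whose components are finite-dimensional and vanish for $d\ll0$. It is \emph{adapted} if $\hO_\beta$ corresponds to a product of subspaces of the $A_d$. A $\Z$-grading on a finite-dimensional quotient of $\hH_\beta$ is \emph{centrally positive} if the image of $\fm_\beta$ lies in the sum of the components of positive degree. The gradings given by Theorem \ref{thm-iso} have these properties.

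\begin{theorem}\label{thm-sharp}
Assume that $\ell$ is not pretty good, and let $\beta=\{1\}$.
\begin{itemize}
\item[(a)] Whatever the parameters, $\hH_\beta$ has no adapted grading.
\item[(b)] If $\ell$ is odd and all the parameters are $1$, then $\hH_\beta$ has no grading at all.
\end{itemize}
\end{theorem}

Now let $H$ be the affine Hecke algebra of type $B_n$ studied in \cite{PW1}, with arbitrary $p,q\in K^\times$. Here $T=(K^\times)^n$ and $X^\omega=X_1$. We denote the cyclotomic quotients by $H(B_n)_m$ and $V^\beta_m$. Let $S\subset K^\times$ be stable under inversion and under multiplication by $q^{\pm2}$.

\begin{theorem}\label{thm-B}
\begin{itemize}
\item[(a)] If $\ell\neq2$, or if $S\cap q^{\Z}=\emptyset$, then $e_\beta H(B_n)_m\cong V^\beta_m$ for all $n$, all $m$ and all orbits $\beta\subset S^n$.
\item[(b)] Assume that $\ell=2$, $q\neq1$ and $S\cap q^{\Z}\neq\emptyset$. There is an orbit $\beta\subset S^n$, with $n=3$ or $4$, such that $\hH_\beta$ has no grading. Moreover, $e_\beta H(B_n)_m$ has no centrally positive grading once $m$ is large enough on all coordinates of the points of $\beta$.
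\item[(c)] Assume that $\ell=2$, $q\neq1$ and $p\neq q^{\pm1}$. Let $\beta$ be the orbit of $(q,q)$ and let $m(q)=m(q^{-1})=4$. Then $e_\beta H(B_2)_m$ has dimension $384$. With any $\Z$-grading, it is graded Morita equivalent to an algebra concentrated in degree $0$.
\end{itemize}
\end{theorem}

\paragraph{Consequences.}
The algebras $\hH_\beta$ all have adapted gradings if and only if $\ell$ is pretty good. In that case $\hH_\beta$ is defined over the prime field, and it depends on $\beta$ and on the parameters only through the $W$-set $\beta$ and the integer-valued function $\delta$ of Section \ref{sec-V}.

For $\ell\neq2$ the word ``adapted'' can be dropped from this equivalence. For $\ell=2$ it cannot, as $SL_2$ shows (Remark \ref{rem-q1}). Apart from the family in Theorem \ref{thm-B}, we do not determine which root data have non-adapted gradings in characteristic $2$.

The only case of type $B$ not covered by Theorem \ref{thm-B} is $\ell=2$, $q=1$, and it is settled in Remark \ref{rem-q1}. Altogether, the algebras $e_\beta H(B_n)_m$ with $\beta\subset S^n$ all have centrally positive gradings if and only if $\ell\neq2$, or $q=1$, or $S\cap q^{\Z}=\emptyset$.

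\paragraph{Remarks on the proof.}
We compare $H$ and $V^\beta$ inside a localised skew group algebra, in the manner of \cite{Rou,We}, so that no braid relation has to be checked. What is needed is a $W$-equivariant substitute for the logarithm. In \cite{BK} and \cite{PW1} this role is played by $X_k-1$ and $X_k-X_k^{-1}$, up to normalisation. Such maps are familiar for reductive groups \cite{BaR}, and they are used in the study of Hecke categories \cite{BeR}. We give an elementary construction which works for all pretty good primes.

The obstruction is an Artin--Schreier equation. Suppose that $w\in W$ has order $\ell$ and that $L/(w-1)L$ has torsion. Then a certain linear coefficient $\rho$ of any unit of $w$-norm $1$ satisfies $\rho^\ell=\rho$. A grading would rescale $\rho$ continuously, which is impossible unless $\rho=0$. For non-adapted gradings only the centre is known to be graded, and we recover the relevant covering from the locus where small simple modules occur.

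\paragraph{Organisation of the paper.}
Section \ref{sec-V} defines $V^\beta$. Sections \ref{sec-H} and \ref{sec-cyc} collect what we need about $H$, its completions and its cyclotomic quotients. The isomorphisms are constructed in Section \ref{sec-log} and the obstructions in Section \ref{sec-obs}. The three theorems are proved in Section \ref{sec-proof}.

\section{The algebra $V^\beta$ and its cyclotomic quotients}\label{sec-V}

Fix simple roots $\alpha_a$, with reflections $r_a$. The reflection in a root $\alpha$ is $r_\alpha$, and $W$ acts on $T$ by $(wt)(x)=t(w^{-1}x)$. The parameters are two $W$-invariant maps $\alpha\mapsto q_\alpha$ and $\alpha\mapsto q'_\alpha$ from $R$ to $K^\times$, with $q'_\alpha=q_\alpha$ unless $\alpha^\vee\in2L^\vee$. Put
\[
c_\alpha(z):=q_\alpha^{-1}\,\frac{(1-q_\alpha q'_\alpha z^{-1})(1+q_\alpha q'^{-1}_\alpha z^{-1})}{1-z^{-2}}\ ,\qquad
\delta(\alpha,t):=\text{order of $c_\alpha(z)$ at $z=t(\alpha)$}\ .
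\]
The function $\delta$ replaces the quiver. For example, if $q'_\alpha=q_\alpha\neq\pm1$, then $\delta(\alpha,t)$ is $-1$ for $t(\alpha)=1$, is $1$ for $t(\alpha)=q_\alpha^2$, and is $0$ otherwise. In general $\delta(w\alpha,wt)=\delta(\alpha,t)$, and
\begin{equation}\label{pole}
\delta(\alpha,t)<0\quad\Longrightarrow\quad r_\alpha t=t\ \text{ and }\ \delta(-\alpha,t)=\delta(\alpha,t)\ .
\end{equation}
Let $L_K:=L\otimes K$. We define $V^\beta$ under the assumption that
\begin{equation}\label{hyp}
\alpha\neq0\ \text{in $L_K$}\quad\text{and}\quad\delta(\alpha,t)\geq-1\qquad\text{for all $\alpha\in R$, $t\in\beta$.}
\end{equation}
This holds when $\ell$ is pretty good, since a double pole requires $\ell=2$ and $\alpha^\vee\in2L^\vee$.

Let $\cP$ be the symmetric algebra of $L_K$, where we write $y_x$ for $x\in L_K$. Let $\cP'$ be obtained from $\cP$ by inverting the $y_\alpha$, $\alpha\in R$. Put $\cP_\beta:=\bigoplus_{t\in\beta}\cP e(t)$, with orthogonal idempotents $e(t)$, and define $\cP'_\beta$ similarly. The group $W$ acts by ${}^w(y_xe(t))=y_{wx}e(wt)$.

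\begin{definition}
The algebra $V^\beta$ is the subalgebra of $\cP'_\beta\rtimes W$ generated by $\cP_\beta$ and the elements $\psi_a$ given by
\[
\psi_ae(t)=\begin{cases}
y_{\alpha_a}^{\,\delta(-\alpha_a,t)}\,r_a\,e(t)&\text{if $\delta(\alpha_a,t)\geq0$,}\\[0.2em]
y_{\alpha_a}^{-1}(1-r_a)\,e(t)&\text{if $\delta(\alpha_a,t)=-1$.}
\end{cases}
\]
The algebra $V^\beta_{\omega,m}$ is its quotient by the relations $y_\omega^{\,m(t(\omega))}e(t)=0$, for $t\in\beta$.
\end{definition}

Grade $\cP'_\beta\rtimes W$ by $\deg y_x=2$ and $\deg we(t)=\sum_{\alpha>0}\bigl(\delta(\alpha,t)-\delta(\alpha,wt)\bigr)$. Then
\[\deg\psi_ae(t)=\delta(\alpha_a,t)+\delta(-\alpha_a,t)\ ,\]
so $V^\beta$ and $V^\beta_{\omega,m}$ are graded. A direct calculation gives
\begin{align}
\psi_ae(t)&=e(r_at)\psi_a\ ,\label{V1}\\
(\psi_ay_x-y_{r_ax}\psi_a)e(t)&=\begin{cases}0&\text{if $\delta(\alpha_a,t)\geq0$,}\\ \langle x,\alpha_a^\vee\rangle\,e(t)&\text{if $\delta(\alpha_a,t)=-1$,}\end{cases}\label{V2}\\
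\psi_a^2e(t)&=\begin{cases}y_{\alpha_a}^{\,\delta(-\alpha_a,t)}(-1)^{\delta(\alpha_a,t)}y_{\alpha_a}^{\,\delta(\alpha_a,t)}e(t)\cdot(-1)^{\delta(\alpha_a,t)+\delta(-\alpha_a,t)}&\text{if $\delta(\alpha_a,t)\geq0$,}\\ 0&\text{if $\delta(\alpha_a,t)=-1$.}\end{cases}\label{V3}
\end{align}
The first case of (\ref{V3}) simplifies to $y_{\alpha_a}^{\,\delta(\alpha_a,t)}(-y_{\alpha_a})^{\delta(-\alpha_a,t)}e(t)$.

For each $w\in W$ choose a reduced word, and let $\psi_w$ be the corresponding product. Put $\gamma_\alpha:=\sum_t\pm y_\alpha^{\,\delta(\alpha,t)}e(t)$, with the minus sign when $\delta(\alpha,t)=-1$. Then $\psi_a\in\gamma_{\alpha_a}r_a+\cP'_\beta$ and ${}^w\gamma_\alpha=\gamma_{w\alpha}$. Hence
\[\psi_w=\Bigl(\prod_{\alpha>0,\ w^{-1}\alpha<0}\gamma_\alpha\Bigr)w+\text{terms lower in the Bruhat order.}\]
So the $\psi_w$ form a basis of $\cP'_\beta\rtimes W$ over $\cP'_\beta$, and their leading terms do not depend on the reduced words. If $r_ar_b$ has order $m_{ab}$, we therefore have
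\begin{equation}\label{V4}
\underbrace{\psi_a\psi_b\psi_a\cdots}_{m_{ab}}-\underbrace{\psi_b\psi_a\psi_b\cdots}_{m_{ab}}=\sum_{w}P^{ab}_w\,\psi_w\ ,
\end{equation}
where $w$ runs over the elements of $\langle r_a,r_b\rangle$ of length less than $m_{ab}$. The coefficients $P^{ab}_w\in\cP'_\beta$ are computed from $\delta$ by solving a triangular system. Proposition \ref{prop-iso} will show that they are polynomials and that (\ref{V1})--(\ref{V4}) are defining relations.

\section{The affine Hecke algebra}\label{sec-H}

Write $q_a:=q_{\alpha_a}$ and $c_a:=c_{\alpha_a}(X^{\alpha_a})$. The algebra $H$ is generated by $\cO$ and elements $g_a$. The $g_a$ satisfy the braid relations of $W$, together with
\begin{equation}\label{relH}
(g_a-q_a)(g_a+q_a^{-1})=0\ ,\qquad g_aP-{}^{r_a}Pg_a=(q_a-c_a)(P-{}^{r_a}P)\quad\text{for $P\in\cO$.}
\end{equation}
We use two standard facts, for which see \cite{Lu,Mac}. First, the elements $g_w$, $w\in W$, form a basis of $H$ as a left and as a right $\cO$-module. Second, with $\cF:=\Frac\cO$, the formula
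\begin{equation}\label{emb}
g_a=q_a+c_a(r_a-1)
\end{equation}
defines a homomorphism $H\to\cF\rtimes W$. As $c_a\neq0$, the $g_w$ map to a basis over $\cF$, so this is an embedding.

\paragraph{Type $B$.}
Let $L=\bigoplus_{k=1}^n\Z\eps_k$, $X_k:=X^{\eps_k}$, $\alpha_0=\eps_1$ and $\alpha_k=\eps_{k+1}-\eps_k$. Take $(q_{\alpha_0},q'_{\alpha_0})=(p,1)$ and $q_k=q$ for $k\geq1$. Then
\[c_0=\frac{p^{-1}-pX_1^{-2}}{1-X_1^{-2}}\ ,\]
and $H$ is the algebra of \cite{PW1}, where it is described with the root $2\eps_1$ and a single parameter $p$. For $\ell\neq2$ and $p^2,q^2\neq1$, relations (\ref{V1})--(\ref{V4}) are those of the graded algebra of \cite{PW1}; compare the polynomial realisation in \cite{PR}.

\section{Completions and cyclotomic quotients}\label{sec-cyc}

Let $Z$ be the completion of $\cO^W$ at $\fm_\beta$, and let $\hO_t$ be the completion of $\cO$ at $t$. Then $\hO_\beta=\bigoplus_{t\in\beta}\hO_t$, with idempotents again denoted by $e(t)$. We have $Z=\hO_\beta^W\cong\hO_t^{W_t}$, where $W_t$ is the stabiliser of $t$. With $\hF_\beta:=\bigoplus_t\Frac\hO_t$, the embedding (\ref{emb}) gives
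\begin{equation}\label{order}
\hH_\beta=\bigoplus_{w\in W}\hO_\beta\,g_w\ \subset\ \Frac(Z)\otimes_Z\hH_\beta=\hF_\beta\rtimes W\cong\Mat_{|W|}(\Frac Z)\ .
\end{equation}
In particular $Z$ is the centre of $\hH_\beta$. It is a complete local normal domain with residue field $K$.

\begin{lemma}\label{lem-fin}
If $W\omega$ spans $L\otimes\Q$, then $H_{\omega,m}$ is finite-dimensional.
\end{lemma}
\begin{proof}
We may assume that $K$ is algebraically closed. Let $J$ be the kernel of $\cO\to H_{\omega,m}$ and let $Y\subset T$ be its zero set. By (\ref{emb}), $H$ contains an element $U_a=\varphi(X^{\alpha_a})r_a$, where $\varphi$ is a non-zero Laurent polynomial.

Suppose that $t\mapsto t(x)$ takes finitely many values on $Y$. Then $f(X^x)\in J$ for some polynomial $f\neq0$. Hence $J$ contains
\[U_af(X^x)U_a=f(X^{r_ax})\varphi(X^{\alpha_a})\varphi(X^{-\alpha_a})\ .\]
So for $t\in Y$, either $t(r_ax)$ or $t(\alpha_a)$ lies in a fixed finite set. As $r_ax=x-\langle x,\alpha_a^\vee\rangle\alpha_a$, the function $t\mapsto t(r_ax)$ also takes finitely many values on $Y$. Starting from $x=\omega$, we find that $Y$ is finite. Thus $\cO/J$ and $H_{\omega,m}$ are finite-dimensional.
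\end{proof}

In this situation $e_\beta H_{\omega,m}$ is the summand on which $\fm_\beta$ acts nilpotently. In $\hO_t$, all the factors of (\ref{cycH}) with $i\neq t(\omega)$ are units. So $e_\beta H_{\omega,m}$ is the quotient of $\hH_\beta$ by the relations
\begin{equation}\label{cycH2}
\bigl(X^\omega-t(\omega)\bigr)^{m(t(\omega))}e(t)=0\ ,\qquad t\in\beta\ .
\end{equation}

\section{A family of isomorphisms}\label{sec-log}

\begin{definition}
Let $\theta:\hP_\beta\to\hO_\beta$ be a $W$-equivariant isomorphism of $K$-algebras fixing each $e(t)$. We say that $\theta$ \emph{straightens} $x\in L$ at $t$ if $\theta(y_xe(t))$ and $(X^x-t(x))e(t)$ generate the same ideal of $\hO_t$. We call $\theta$ a \emph{logarithm} if it straightens $\alpha$ at $t$ whenever $\delta(\alpha,t)\neq0$.
\end{definition}

\begin{proposition}\label{prop-iso}
Assume (\ref{hyp}), and let $\theta$ be a logarithm.
\begin{itemize}
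\item[(i)] The $\psi_w$ form a basis of $V^\beta$ over $\cP_\beta$. The algebra $V^\beta$ is presented over $\cP_\beta$ by the generators $\psi_a$ and the relations (\ref{V1})--(\ref{V4}).
\item[(ii)] The map $\theta$ extends to an isomorphism $\hV^\beta\to\hH_\beta$.
\item[(iii)] If $W\omega$ spans $L\otimes\Q$ and $\theta$ straightens $\omega$ at every $t\in\beta$, then $V^\beta_{\omega,m}\cong e_\beta H_{\omega,m}$.
\end{itemize}
\end{proposition}
\begin{proof}
By equivariance, $\theta$ extends to an embedding of $\cP'_\beta\rtimes W$ in $\hF_\beta\rtimes W$ which fixes $W$. We treat it as an inclusion. For every $t\in\beta$, the element $c_ae(t)$ is then a unit of $\hO_t$ times $y_{\alpha_a}^{\,\delta(\alpha_a,t)}e(t)$. Write (\ref{emb}) as
\[
g_ae(t)=\begin{cases}
c_ae(r_at)\,r_a+(q_a-c_a)e(t)&\text{if $\delta(\alpha_a,t)\geq0$,}\\
-c_a(1-r_a)e(t)+q_ae(t)&\text{if $\delta(\alpha_a,t)=-1$.}
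\end{cases}
\]
Since $\delta(\alpha_a,r_at)=\delta(-\alpha_a,t)$, this shows that
\[g_a=u_a\psi_a+v_a\qquad\text{with $u_a\in\hO_\beta^\times$ and $v_a\in\hO_\beta$.}\]
By (\ref{relH}), $\psi_w$ is therefore a unit of $\hO_\beta$ times $g_w$, plus an $\hO_\beta$-combination of elements $g_v$ with $v$ shorter than $w$. Hence
\begin{equation}\label{basis}
\hH_\beta=\bigoplus_{w\in W}\hP_\beta\,\psi_w\ .
\end{equation}

Let $v\in V^\beta e(t)$ be homogeneous. Its coefficients on the $\psi_we(t)$ are homogeneous elements of $\cP'$, and they lie in $\hP$ by (\ref{basis}). A homogeneous rational function which is a power series is a polynomial. This proves the basis statement, and shows that the $P^{ab}_w$ are polynomials.

Consider the abstract algebra defined by (\ref{V1})--(\ref{V4}). Modulo words with fewer letters $\psi$, these relations allow us to move coefficients to the left, to apply braid moves, and to discard words containing $\psi_a^2$. So this algebra is spanned over $\cP_\beta$ by the $\psi_w$, and its surjection onto $V^\beta$ is bijective. This proves (i), and (ii) follows from (\ref{basis}).

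For (iii), let $I$ be the kernel of $V^\beta\to V^\beta_{\omega,m}$. It is a finitely generated graded module over the central Noetherian subalgebra $\cP^W$, so it generates the ideal $\prod_dI_d$ of $\hV^\beta$. By hypothesis, this is the ideal generated by the relations (\ref{cycH2}). Thus $e_\beta H_{\omega,m}$ is the product of the homogeneous components of $V^\beta_{\omega,m}$. By Lemma \ref{lem-fin}, only finitely many of them are non-zero.
\end{proof}

Let $\fn$ be the maximal ideal of $\hO_1$. Let $d:\fn\to L_K$ be the linear map with kernel $\fn^2$ such that $d(X^x-1)=x$.

\begin{proposition}\label{prop-log}
If $\ell$ is pretty good, then every orbit has a logarithm which straightens all roots at all points.
\end{proposition}
\begin{proof}
We first construct a $W$-equivariant linear map $\eta:L_K\to\fn$ with $d\eta=\mathrm{id}$. Every finite $W$-stable set $\Omega\subset L\times L^\vee$ gives an equivariant map
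\[\eta_\Omega(x):=\sum_{(\mu,\phi)\in\Omega}\langle x,\phi\rangle(X^\mu-1)\ .\]
For each irreducible component $C$ of $R$, we choose $\Omega_C$ so that $d\eta_{\Omega_C}$ kills the other components and multiplies the roots of $C$ by an integer $k_C$ which is non-zero in $K$. We use the fact that a pretty good prime is good \cite[Lemma 2.12]{He}: it is not $2$ if $C$ is not of type $A$, not $3$ if $C$ is exceptional, and not $5$ if $C=E_8$.
\begin{itemize}
\item[--] If $C$ is exceptional, take $\Omega_C=\{(\alpha,\alpha^\vee):\alpha\in C\}$. Schur's lemma and a trace computation give $k_C=2h$, where $h$ is the Coxeter number. For $G_2,F_4,E_6,E_7,E_8$ this is $12,24,24,36,60$.
\item[--] If $C$ has type $B$, $C$ or $D$, take the pairs $\pm(2\eps_i,2\eps_i^*)$ in the usual coordinates. They lie in $\Z C\times\Z C^\vee$, and $k_C=8$.
\item[--] Let $C$ have type $A_{n-1}$. As $L^\vee/\Z R^\vee$ has no $\ell$-torsion, there is $\mu\in L$ orthogonal to all simple coroots of $R$ except the first one of $C$, and whose pairing $k$ with that coroot is non-zero in $K$. Dually, choose $\phi\in L^\vee$, with pairing $k'$. Let $\Omega_C$ be the orbit $\{(\mu_i,\phi_i)\}_{1\leq i\leq n}$ of $(\mu,\phi)$. Then $\mu_i-\mu_j=k(\eps_i-\eps_j)$ and $\langle\eps_i-\eps_j,\phi_r\rangle=k'(\delta_{ir}-\delta_{jr})$, so $k_C=kk'$.
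\end{itemize}
Put $\eta':=\sum_Ck_C^{-1}\eta_{\Omega_C}$. The equivariant map $\mathrm{id}-d\eta'$ kills the roots, so its image lies in $(L_K)^W$. No root vanishes in $L_K$, so $(L_K)^W$ is the annihilator of the coroots. It equals $L^W\otimes K$, because $L^\vee/\Z R^\vee$ has no $\ell$-torsion. Define $\eta''$ on this space by $\mu\mapsto X^\mu-1$ on a basis of $L^W$. Then $\eta:=\eta'+\eta''\circ(\mathrm{id}-d\eta')$ is as required.

Let $\alpha$ be a root. As $\alpha^\vee$ is non-zero in $L^\vee\otimes K$, there is $x\in L_K$ with $\langle x,\alpha^\vee\rangle=1$. Then $\eta(\alpha)=\eta(x)-{}^{r_\alpha}\eta(x)$ is divisible by $X^\alpha-1$. Both elements have the same linear term $\alpha\neq0$, so the quotient is a unit.

Finally, let $\tau_t:\hO_1\to\hO_t$ be the isomorphism $X^x\mapsto t(x)^{-1}X^xe(t)$. It satisfies $w\tau_t=\tau_{wt}w$. So $\theta(y_xe(t)):=\tau_t(\eta(x))$ is a logarithm which straightens every root.
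\end{proof}

\begin{remark}
For a semisimple root datum of exceptional type, the construction gives
\[\theta\bigl(y_xe(t)\bigr)=\frac1{2h}\sum_{\alpha\in R}\langle x,\alpha^\vee\rangle\bigl(t(\alpha)^{-1}X^\alpha-1\bigr)e(t)\ .\]
For $GL_n$ one may take $\eta(\eps_k)=X_k-1$, and for $SO_{2n}$ with $\ell\neq2$ one may take $\eta(\eps_k)=\frac12(X_k-X_k^{-1})$. These straighten $\eps_1$, so Proposition \ref{prop-iso} also applies to the cyclotomic quotients of \cite{BK,PW2}. In characteristic $0$, the map $\eta(x)=\log X^x$ straightens every $\omega$.\hfill$\triangle$
\end{remark}

\section{Obstructions to gradings}\label{sec-obs}

In this section $\ell>0$.

\subsection{Gradings of the centre}

Let $Z$ be a complete Noetherian local $K$-algebra which is a domain with residue field $K$ and maximal ideal $\fm$. Suppose that it has a grading $Z=\prod_dZ_d$. Homogeneous elements of negative degree are nilpotent, and $Z_0$ is a finite-dimensional domain. Hence $Z_0=K$ and $\fm=\prod_{d>0}Z_d$. By Chevalley's lemma, every power of $\fm$ contains $\prod_{d\geq D}Z_d$ for some $D$. Define the \emph{scaling map}
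\[\sigma:Z\to Z[[s]]\ ,\qquad\sum_dz_d\mapsto\sum_dz_d\,(1+s)^d\ .\]
An \emph{extension} of $\sigma$ to a ring $B\supset Z$ is a ring homomorphism $B\to B[[s]]$ which restricts to $\sigma$ and is the identity modulo $s$. Part (ii) below is a special case of a theorem of Seidenberg \cite{Se}.

\begin{lemma}\label{lem-HS}
\begin{itemize}
\item[(i)] An ideal $I\subset Z$ is homogeneous if and only if $\sigma(I)\subset I[[s]]$. The minimal primes over a homogeneous ideal are homogeneous.
\item[(ii)] If the normalisation $B$ of $Z$ is a power series ring, then $\sigma$ extends to $B$, and the extension maps the conductor $\mathfrak c$ into $\mathfrak c[[s]]$.
\item[(iii)] Let $Z=B^\Gamma$, with $\Gamma$ finite and $B$ contained in a domain $D$. Two homomorphisms $B\to D[[s_1,\dots,s_k]]$ which agree on $Z$ and reduce to the inclusion modulo $(s_1,\dots,s_k)$ are equal.
\end{itemize}
\end{lemma}
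\begin{proof}
(i) Ideals of $Z$ are closed, which gives the direct implication. Conversely, let $z\in I$ and $\sigma(z)\in I[[s]]$. The powers $(1+s)^j$, for $j\in\Z/\ell^k$, form a basis of $K[s]/(s^{\ell^k})$. So $I$ contains the sum of the $z_d$ over each class of $d$ modulo $\ell^k$. Now let $k\to\infty$. If $\fq$ is minimal over a homogeneous ideal $I$, then $\sigma^{-1}(\fq[[s]])$ is a prime between $I$ and $\fq$, so it equals $\fq$.

(ii) The injective map $\sigma$ extends to $\Frac Z\to\Frac(B[[s]])$. It sends $B$ to elements integral over the normal ring $B[[s]]$, hence into $B[[s]]$. Extended linearly in $s$, it becomes an automorphism of $B[[s]]$ and of $Z[[s]]$. It therefore preserves their conductor $\mathfrak c[[s]]$.

(iii) Let $\sigma_1,\sigma_2$ be the two maps and let $f\in B$. The polynomial $\prod_{f'\in\Gamma f}(U-f')$ has coefficients in $Z$. So $\sigma_2(f)=\sigma_1(f')$ for some $f'\in\Gamma f$. Taking constant terms gives $f'=f$.
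\end{proof}

If $\hH_\beta$ has a grading, its centre $Z\cong\hO_t^{W_t}$ inherits one. The next lemma finds homogeneous primes in it.

\begin{lemma}\label{lem-div}
Suppose that $\hH_\beta$ has a grading. Let $t\in\beta$ and $\alpha\in R$, and assume either that $\delta(\alpha,t)>0$, or that $\delta(\alpha,t)=0$ and $r_\alpha t=t$. If $\fp$ is a prime of $\hO_t$ of height one containing $X^\alpha-t(\alpha)$, then $\fp\cap Z$ is homogeneous.
\end{lemma}
\begin{proof}
Let $N=|W|$. By the Amitsur--Levitzki theorem, the standard polynomial of degree $2N-2$ vanishes on matrices of size less than $N$ over a field, and does not vanish on matrices of size $N$. Let $I$ be the two-sided ideal of $\hH_\beta$ generated by its values. The polynomial is multilinear, so $I$ contains the homogeneous components of its elements. Thus $I\cap Z$ is homogeneous. It is non-zero by (\ref{order}).

Using the action of $W$, we may assume that $\alpha=\alpha_a$. Let $\kappa=\Frac(\hO_t/\fp)$, with the natural map $\chi:\hO_t\to\kappa$. We have $c_a\in\hO_t$. In the first case $\chi(c_a)=0$, and in the second case $\chi(P)=\chi({}^{r_a}P)$ for all $P\in\cO$. In both cases, (\ref{relH}) shows that $g_a\mapsto q_a$ extends $\chi$ to the subalgebra $\cO\oplus\cO g_a$.

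By induction to $H$, we obtain a homomorphism $\hH_\beta\to\Mat_{N/2}(\kappa)$ which sends $z\in Z$ to the scalar $\chi(z)$. It kills $I$, so $I\cap Z\subset\fp\cap Z$. The prime $\fp\cap Z$ has height one, so it is minimal over $I\cap Z$, and Lemma \ref{lem-HS}(i) applies.
\end{proof}

\subsection{The Artin--Schreier obstruction}

\begin{proposition}\label{prop-key}
Let a finite group $\Gamma$ act faithfully on a lattice $L$, let $B$ be the completion of $K[L]$ at the point $1$, and let $Z=B^\Gamma$. Suppose that $Z$ has a grading whose scaling map extends to $B$. Then $L/(w-1)L$ is torsion-free for every $w\in\Gamma$ of order $\ell$.
\end{proposition}
\begin{proof}
Denote the extension by $\sigma$ and the maximal ideal of $B$ by $\fn$. Lemma \ref{lem-HS}(iii) shows that $\sigma$ commutes with $\Gamma$. It also shows that applying $\sigma$ twice, with variables $s$ and $s'$, amounts to applying it once with the variable $(1+s)(1+s')-1$. Every element of $\fn$ has a power in $\fm B$, so $\sigma(\fn)\subset\fn[[s]]$.

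\smallskip
\emph{Step 1: choice of a character and a cocharacter.}
Suppose that $x\in L$ represents a non-zero torsion element of $L/(w-1)L$. Then $\sum_{j=0}^{\ell-1}w^jx=0$. The group $L/((w-1)L+L^w)$ is killed by $\ell$. The class of $x$ in it is non-zero, for $x=(w-1)x'+x''$ with $x''\in L^w$ would give $\ell x''=0$.

As $L/L^w$ is free, there is $\nu\in\Hom(L,\Z)$ which vanishes on $L^w$, maps $(w-1)L$ into $\ell\Z$, and satisfies $\langle x,\nu\rangle\notin\ell\Z$. The first two conditions give
\[w^j\nu=\nu+\ell\mu_j\ ,\qquad\text{with $\mu_j\in\Hom(L,\Z)$ and }\ \sum_{j=0}^{\ell-1}\mu_j=-\nu\ .\]

\emph{Step 2: the equation.}
Put $u:=\sigma(X^x)\in1+\fn[[s]]$, so that $\prod_jw^j(u)=1$. Let $du\in L_K[[s]]$ be the linear term of $u-1$, and put $\rho:=\langle du,\nu\rangle\in K[[s]]$. For $\mu\in\Hom(L,\Z)$, define a $K[[s]]$-algebra homomorphism
\[\ev_\mu:B[[s]]\to K[[s]][\xi]/(\xi^{\ell+1})\ ,\qquad X^{x'}\mapsto(1+\xi)^{\langle x',\mu\rangle}\ .\]
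Then $\ev_\nu(u)\equiv1+\rho\xi$ modulo $\xi^2$. Moreover $\ev_{\nu+\ell\mu}(u)=\ev_\nu(u)+\langle du,\mu\rangle\xi^\ell$, since this formula is linear and holds for each $X^{x'}$. Applying $\ev_\nu$ to the relation $\prod_jw^j(u)=1$, we get
\[1=\prod_{j=0}^{\ell-1}\ev_{w^j\nu}(u)=\ev_\nu(u)^\ell-\rho\,\xi^\ell=1+(\rho^\ell-\rho)\,\xi^\ell\ .\]
Hence $\rho^\ell=\rho$. So $\rho$ is constant, equal to its value $\langle x,\nu\rangle\neq0$ at $s=0$.

\smallskip
\emph{Step 3: the contradiction.}
Fix $k$, and write $\sigma(f)\equiv\sum_{j\in\Z/\ell^k}\pi_j(f)(1+s)^j$ modulo $s^{\ell^k}$. By the first paragraph of the proof, the $\pi_j$ are orthogonal projectors which commute with $\Gamma$ and preserve $\fn$. The image $B_0$ of $\pi_0$ is a $\Gamma$-stable subring, and $B_0\cap Z$ is the product of the $Z_d$ with $\ell^k\mid d$.

Put $z:=\pi_0(X^x-1)\in B_0\cap\fn$. Since $\rho$ is constant, $\langle dz,\nu\rangle=\rho\neq0$, so $z\notin\fn^2$. The product $\prod_{v\in\Gamma}v(z)$ therefore does not lie in $\fn^{|\Gamma|+1}$. But it lies in $B_0\cap\fm\subset\prod_{d\geq\ell^k}Z_d$, which is contained in $\fm^{|\Gamma|+1}$ for $k$ large.
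\end{proof}

\begin{lemma}\label{lem-w}
If $\ell$ is not pretty good, there is $w\in W$ of order $\ell$ such that $L/(w-1)L$ has torsion.
\end{lemma}
\begin{proof}
A matrix and its transpose have the same elementary divisors. So we may exchange $L$ and $L^\vee$, and assume that $L/\Z R'$ has $\ell$-torsion for some $R'\subset R$. A base of the root system $R\cap\Z R'$ is then linearly dependent in $L/\ell L$. Let $\Pi$ be a minimal dependent subset of this base. There is a relation $\sum_{\gamma\in\Pi}a_\gamma\gamma\in\ell L$ in which no $a_\gamma$ is divisible by $\ell$.

Pair this relation with the coroots of $\Pi$. We find that the Cartan matrix of each connected component of $\Pi$ has a null vector modulo $\ell$ with no zero entry. We claim that each component has type $A_{\ell-1}$.

If $\ell$ is odd, the determinant forces type $A_{n-1}$ with $\ell\mid n$, or type $E_6$ with $\ell=3$. In type $A_{n-1}$ the null vectors are the multiples of $(1,2,\dots,n-1)$, so $n=\ell$. In type $E_6$ they vanish at the branch node, so this type is excluded.

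If $\ell=2$, let $\gamma$ be an end node with neighbour $\gamma'$. Then $\langle\gamma',\gamma^\vee\rangle$ must be even. A connected Cartan matrix of finite type has at most one entry equal to $-2$, while a diagram with several nodes has at least two end nodes. So the component is a single node, and the claim is proved.

The product $w$ of the reflections in the roots of $\Pi$ therefore has order $\ell$, and $(w-1)L$ has finite index in $\Z\Pi$. Since $L/\Z\Pi$ has torsion, so does $L/(w-1)L$.
\end{proof}

\subsection{Passage to finite-dimensional quotients}

\begin{proposition}\label{prop-approx}
Assume that $K$ is algebraically closed and that $A:=\hH_\beta$ has no grading. Then there is $M$ such that no finite-dimensional quotient $A/I$ with $I\subset\fm^MA$ has a centrally positive grading.
\end{proposition}
\begin{proof}
Let $J$ be the Jacobson radical of $A$. It contains $\fm A$ and defines the same topology. Let $G_N$ be the reduced algebraic group of automorphisms of $A/J^N$. For fixed $N$, the images of the $G_M$ in $G_N$ decrease with $M$, so they stabilise to a closed subgroup $G'_N$. The maps $G'_{N+1}\to G'_N$ are surjective.

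For $N\geq2$, their scheme-theoretic kernels act trivially on all the $J^k/J^{k+1}$, so they are unipotent. Hence maximal tori map isomorphically onto maximal tori, and every cocharacter of $G'_N$ lifts to $G'_{N+1}$.

Choose $N\geq2$ with $Z\cap J^N\subset\fm^2$, and $M\geq N$ such that $G_M$ has image $G'_N$ in $G_N$. Suppose that $I\subset\fm^MA$ and that $A/I$ has a centrally positive grading. The radical is homogeneous, so we get a cocharacter of $G_M$, and hence one of $G'_N$. Lifting it step by step gives an action of $K^\times$ on $A$ which is algebraic modulo each power of $J$.

This action preserves $Z$ and $\fm$. The space $\fm/\fm^2$ is a quotient of the image of $\fm$ in $A/J^N$, so its weights are positive. The weights of $\fm^kA/\fm^{k+1}A$ are therefore at least $k+d_0$, where $d_0$ is the least weight of $A/\fm A$. So $A$ is the product of finite-dimensional weight spaces, which vanish below $d_0$. This is a grading of $A$, a contradiction.
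\end{proof}

\section{Proof of the main results}\label{sec-proof}

\paragraph{Proof of Theorem \ref{thm-iso}.}
Combine Propositions \ref{prop-iso} and \ref{prop-log}.\hfill$\square$

\paragraph{Proof of Theorem \ref{thm-sharp}.}
Put $B=\hO_1$ and $Z=B^W$, and suppose that $\hH_\beta$ has a grading. By Proposition \ref{prop-key} and Lemma \ref{lem-w}, it suffices to extend the scaling map $\sigma$ of $Z$ to $B$. If the grading is adapted, the scaling map of $B$ is such an extension. This proves (a).

For (b), we have $c_\alpha=1$ for all $\alpha$. As $\ell$ is odd, no root vanishes in $L_K$, so $X^\alpha-1$ is a prime element of $B$. Let $\fp$ be a prime of $B$ of height one, and put $\fq=\fp\cap Z$. We first extend $\sigma$ to $B_\fp$.

Let $\Gamma$ be the inertia group of $\fp$, consisting of the $w\in W$ which induce the identity on $B/\fp$. The ideal $\fp$ contains $X^x-1$ for all $x\in\sum_{w\in\Gamma}(w-1)L$, so this lattice has rank at most one. Hence either $\Gamma=\{1\}$, or $\Gamma=\{1,r_\alpha\}$ and $\fp=(X^\alpha-1)$ for some root $\alpha$.

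The ring $B^\Gamma$ is \'etale over $Z$ at the prime $\fp\cap B^\Gamma$ \cite[Chapter X]{Ray}. Let $C$ be its localisation at that prime. The map $\sigma$ extends to $Z_\fq$, and then to $C$ by the infinitesimal lifting property. If $\Gamma=\{1\}$, then $C=B_\fp$ and we are done.

Otherwise $B_\fp=C\oplus C\pi$, where $\pi=X^\alpha-X^{-\alpha}$, and $\pi^2$ generates the maximal ideal $\fq C$ of $C$. By Lemma \ref{lem-div}, $\fq$ is homogeneous. So $\sigma(\pi^2)=\pi^2v$ with $v\in1+sC[[s]]$. As $\ell$ is odd, $v$ has a square root in $1+sC[[s]]$, and we set $\sigma(\pi):=\pi\sqrt v$.

By Lemma \ref{lem-HS}(iii), the resulting maps $B\to B_\fp[[s]]\subset(\Frac B)[[s]]$ coincide for all $\fp$. Since $B=\bigcap_\fp B_\fp$, they take values in $B[[s]]$.\hfill$\square$

\paragraph{Proof of Theorem \ref{thm-B}(a).}
If $\ell\neq2$, then $\ell$ is pretty good and $\eps_1$ is a root, so Theorem \ref{thm-iso} applies.

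Let $\ell=2$ and $S\cap q^{\Z}=\emptyset$. Then $1\notin S$, so (\ref{hyp}) holds. Since square roots are unique in $K$, no $i\in S$ satisfies $i^{-1}\in iq^{2\Z}$. So we can write $S=S^+\sqcup(S^+)^{-1}$, with $S^+$ stable under multiplication by $q^{\pm2}$. For $t=(i_1,\dots,i_n)\in\beta$, set
\[
\theta\bigl(y_{\eps_k}e(t)\bigr):=\begin{cases}(i_k^{-1}X_k-1)e(t)&\text{if $i_k\in S^+$,}\\(1-i_kX_k^{-1})e(t)&\text{otherwise.}\end{cases}
\]
This is a $W$-equivariant isomorphism, and it straightens each $\pm\eps_k$. If $\delta(\eps_j-\eps_k,t)\neq0$, then $i_j/i_k\in\{1,q^2\}$. So $i_j$ and $i_k$ lie in the same half of $S$, and $\theta$ straightens $\eps_j-\eps_k$ at $t$. The roots $\pm(\eps_j+\eps_k)$ are handled by equivariance. Thus $\theta$ is a logarithm, and Proposition \ref{prop-iso} applies.\hfill$\square$

\medskip
From now on $\ell=2$. If $q\neq1$, then $q^4\neq1$. For $t=(i_1,\dots,i_n)$ we write $\hO_t=K[[x_1,\dots,x_n]]$, with $x_k=i_k^{-1}X_k-1$.

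\paragraph{Proof of Theorem \ref{thm-B}(b).}
For a variable $x$, put $\bar x:=(1+x)^{-1}-1$ and $u=u(x):=x+\bar x=x\bar x$. The ring $K[[x]]$ is the completed group algebra of $\Z$, the element $-1$ acts on it by $x\mapsto\bar x$, and the ring of invariants is $K[[u]]$. Put
\[Z':=K[[u,\,x+x',\,xx']]\ \subset\ B':=K[[x,x']]\ .\]

We claim that $Z'$ has no grading. Let $b:=x'+\bar x$. Then $b=(x+x')+u$ and $xb=xx'+u$, while $x^2=ux+u$. Hence
\[Z'=K[[u,b]]\oplus xb\,K[[u,b]]\ ,\qquad B'=K[[u,b]]\oplus x\,K[[u,b]]\ .\]
So $B'$ is the normalisation of $Z'$, and the conductor is $bB'$. Modulo the conductor, the inclusion $Z'\subset B'$ becomes $K[[u]]\subset K[[x]]$. By Lemma \ref{lem-HS}(i) and (ii), a grading of $Z'$ would give a grading of $K[[u]]$ whose scaling map extends to $K[[x]]$. This contradicts Proposition \ref{prop-key} for $L=\Z$ and $w=-1$.

We now find an orbit $\beta$ for which a grading of $\hH_\beta$ would induce one on $Z'$.

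\smallskip
\emph{Case 1: $1\in S$.} Take $t=(1,q^2,q^2)$. Then $W_t=\langle r_0,r_2\rangle$ and $Z=K[[u(x_1),x_2+x_3,x_2x_3]]$. We have $\delta(\alpha_1,t)=1$, and the corresponding prime is $\fp=(x_1-x_2)$. By Lemma \ref{lem-div}, $\fp\cap Z$ is homogeneous. Substituting $(x_1,x_2,x_3)=(x,x,x')$ identifies $Z/(\fp\cap Z)$ with $Z'$.

\smallskip
\emph{Case 2: $1\notin S$.} Then $q\in S$. The order of $q$ is infinite, since a finite order would be odd and would give $1\in S$. Take $t=(q,q,q^3,q^3)$. Then $W_t=\langle r_1,r_3\rangle$ and $Z=K[[x_1+x_2,x_1x_2,x_3+x_4,x_3x_4]]$.

The roots $\eps_1+\eps_2$ and $\eps_3-\eps_2$ have $\delta=1$ at $t$. The corresponding primes are $\fp_1=(x_1-\bar x_2)$ and $\fp_2=(x_3-x_2)$. By Lemma \ref{lem-div}, the ideal $I=(\fp_1\cap Z)+(\fp_2\cap Z)$ is homogeneous. Since $\fp_1$ is $W_t$-stable, the radical of $I$ is the prime $(\fp_1+\fp_2)\cap Z$. This prime is homogeneous by Lemma \ref{lem-HS}(i). Substituting $(x_1,\dots,x_4)=(\bar x,x,x,x')$ identifies the quotient of $Z$ by it with $Z'$.

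\smallskip
In both cases $\hH_\beta$ has no grading. The argument also applies over the algebraic closure of $K$. When $m$ is large on the coordinates of the points of $\beta$, the elements (\ref{cycH2}) lie in $\fm^M\hH_\beta$. So the last assertion follows from Proposition \ref{prop-approx}.\hfill$\square$

\paragraph{Proof of Theorem \ref{thm-B}(c).}
We first compute the algebra. The orbit consists of
\[t_1=(q,q)\ ,\qquad t_2=(q^{-1},q)\ ,\qquad t_3=(q,q^{-1})\ ,\qquad t_4=(q^{-1},q^{-1})\ .\]
At these points $\delta(\alpha_0,\cdot)$ vanishes, and $\delta(\alpha_1,\cdot)$ takes the values $-1,1,0,-1$. Identify $\hO_{t_2},\hO_{t_3},\hO_{t_4}$ with $B:=\hO_{t_1}=K[[x_1,x_2]]$ by means of $r_0$, $r_1r_0$ and $r_0r_1r_0$. Then $Z=K[[a,b]]$, where $a=x_1+x_2$ and $b=x_1x_2$. Put $E:=\End_Z(B)\cong\Mat_2(Z)$ and
\[f:=q^{-2}X_1X_2-1=a+b\ .\]

By (\ref{emb}), $\hH_\beta$ is the subalgebra of $\End_Z(\hO_\beta)=\Mat_4(E)$ generated by the following operators:
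\begin{itemize}
\item[--] multiplication by elements of $B$ at each of the four points;
\item[--] the divided difference $(x_2-x_1)^{-1}(1-r_1)$ at $t_1$ and at $t_4$;
\item[--] the identity maps $t_1\leftrightarrow t_2$, $t_3\leftrightarrow t_4$ and $t_2\to t_3$;
\item[--] multiplication by $f$, as a map $t_3\to t_2$.
\end{itemize}
The ring $B$ and the divided difference generate $E$. Therefore
\[\hH_\beta\cong\Mat_4(\Lambda)\ ,\qquad\Lambda:=\begin{pmatrix}Z&fZ\\Z&Z\end{pmatrix}.\]

Up to units, each relation (\ref{cycH2}) is multiplication by $x_1^4$ or $x_2^4$ in one of the four diagonal copies of $E$. We have $x_k^4=a^3x_k+(b^2+a^2b)$. So each relation generates, in its copy of $E$, the ideal $JE$ with $J=(a^3,\,b^2+a^2b)$. Thus
\[A:=e_\beta H(B_2)_m\cong\Mat_4(\Lambda/J\Lambda)\ .\]
The ring $\bar Z:=Z/J$ has basis $1,a,b,a^2,ab,a^2b$. The algebra $\Lambda/J\Lambda$ is free of rank $4$ over it, so $\dim A=16\cdot4\cdot6=384$. The centre of $A$ is $\bar Z$. For every primitive idempotent $\epsilon$ of $A$ we have $\bar Z\cap A\epsilon A=f\bar Z$. Hence every automorphism $\phi$ of $A$ preserves $\bar Z$ and $f\bar Z$.

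Let $\bar\fm$ be the maximal ideal of $\bar Z$. We show that $\phi$ acts trivially on $\bar\fm/\bar\fm^2$. We have $\bar\fm^3=Ka^2b$ and $\bar\fm^4=0$. If $z\equiv\mu a+\nu b$ modulo $\bar\fm^2$, then
\[z^2=\mu^2a^2+\nu^2a^2b\ ,\qquad z^3=\mu^2\nu\,a^2b\ .\]
From $\phi(b)^2\in\bar\fm^3$ we get $\phi(b)\equiv\nu b$ for some $\nu\neq0$. The coefficient $\mu$ of $a$ in $\phi(a)$ is then non-zero, and $\phi(a)^3=0$ gives $\phi(a)\equiv\mu a$. The relation $b^2=a^2b$ gives $\nu=\mu^2$. The stability of $f\bar Z$ gives $\nu=\mu$. So $\mu=\nu=1$.

This calculation is valid over the algebraic closure of $K$, where a $\Z$-grading of $A$ gives an action of the multiplicative group. So any $\Z$-grading is trivial on $\bar\fm/\bar\fm^2$, and hence on $\bar Z$.

Choose graded lifts $P_1,P_2$ of the two indecomposable projective $A$-modules. Their endomorphism rings are $\bar Z$, in degree $0$. The spaces $\Hom(P_1,P_2)$ and $\Hom(P_2,P_1)$ are free of rank one over $\bar Z$, so each lies in a single degree. These two degrees are opposite, because the product of the two spaces is $f\bar Z\neq0$. After shifting $P_2$, the algebra $\End(P_1\oplus P_2)$ is concentrated in degree $0$.\hfill$\square$

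\begin{remark}\label{rem-q1}
Let $\ell=2$ and $n=1$, so that $H$ is the affine Hecke algebra of $SL_2$. All its completions and cyclotomic quotients are graded. For $\beta\neq\{1\}$ this follows from the logarithm used for Theorem \ref{thm-B}(a). For $\beta=\{1\}$ the centre is $K[[u]]$, where $u=X_1+X_1^{-1}$ is a unit times $(X_1-1)^2$, and there are two cases.
\begin{itemize}
\item[--] If $p\neq1$, then $c_0$ is a unit times $u^{-1}$. So $\hH_\beta=\End_{K[[u]]}(\hO_1)=\Mat_2(K[[u]])$, and its non-zero ideals are generated by powers of $u$.
\item[--] If $p=1$, then $\hH_\beta=K\langle\langle a,b\rangle\rangle/(a^2,b^2)$, with $a=g_0+1$ and $b=X_1g_0+1$. Here $u=ab+ba$. The ideals generated by $(X_1-1)^{2k}$ and $(X_1-1)^{2k+1}$ are generated by $u^k$ and $u^k(a+b)$ respectively, so they are homogeneous.
\end{itemize}
In both cases $u$ has positive degree. Finally, if $q=1$ and $n$ is arbitrary, then $H(B_n)_m=H(B_1)_m^{\otimes n}\rtimes\mathfrak S_n$. So every $e_\beta H(B_n)_m$ has a centrally positive grading in this case.\hfill$\triangle$
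\end{remark}

\end{document}
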